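\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\title{Universal Simulation of Surjective Cellular Automata\\ Requires Non-Surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cellular automata are intrinsically universal: one automaton can reproduce the dynamics of all others, up to a rescaling of space and time. In one dimension, the reversible automata also have a universal member, which is itself reversible. Between these classes lie the surjective automata, those in which every configuration has a predecessor. Delorme, Mazoyer, Ollinger and Theyssier, and also Boyer and Theyssier, asked whether some surjective one-dimensional automaton simulates all the others.

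We prove that none does. A surjective automaton with at most $N$ predecessors per configuration cannot simulate the rule $x_{i+1}-x_i \bmod p$ for any prime $p>N$. This holds for all three standard notions of simulation, and it remains true if the simulator may use any sofic set of configurations and any sliding block decoding. We also show that the obstruction is exact. For each $N\ge2$ we construct one automaton with at most $N$ predecessors per configuration that simulates every closing automaton obeying the same bound. For every finite group, we determine the least bound that permits simulation of the rule $x_i^{-1}x_{i+1}$. The impossibility proofs resemble a bottleneck argument that Hendricks, Patitz and Rogers used for tile self-assembly.
\end{abstract}

\section{Introduction}

A cellular automaton is a row of identical finite-state cells, all updated at once by the same local rule. One basic way to classify such rules is by how much of the past they forget. A reversible automaton forgets nothing. A surjective automaton may send two configurations to the same successor, but only if they differ in infinitely many cells. The surjective automata include the permutive and the positively expansive rules, and they are exactly the automata that preserve the uniform measure.

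A class of automata is \emph{intrinsically universal} if one of its members can simulate every member, with blocks of cells standing for cells and several steps standing for one. The class of all automata has this property \cite{AC,Oll}, and Durand-Lose \cite{DL} proved that the reversible one-dimensional automata have it too. Delorme, Mazoyer, Ollinger and Theyssier \cite{DMOT} studied three simulation quasi-orders and asked whether the surjective automata have a greatest element in any of them. Boyer and Theyssier \cite{BT}, working with factor maps, ruled out a universal surjective automaton in dimensions two and higher and left dimension one open. In higher dimensions one can exploit the undecidability of surjectivity \cite{Kari}, but in dimension one surjectivity is decidable \cite{AP}. The closest negative results in dimension one assume that the simulator is algebraic. Certain additive automata over different prime fields do not simulate each other \cite{MR,DMOT}, and Hudcov\'a and Kr\'asensk\'y \cite{HK} showed that an affine automaton over $\mathbb F_p$ with bijective outer coefficients simulates only affine automata over $\mathbb F_p$.

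In this paper we settle the question, assuming nothing about the simulator beyond surjectivity. Our result is an analogue of the theorem of Hendricks, Patitz and Rogers \cite{HPR} that directed tile assembly systems are not intrinsically universal. They force a simulator to grow through a gap which stays one tile wide at every scale factor. The number of possible continuations through the gap is therefore bounded in terms of the simulator alone, and they choose a target that needs more. A surjective automaton has a similar bottleneck. The number of histories that can merge in one step is bounded, and grouping cells into blocks does not change the bound. The difficulty here is that a simulator may take many steps, and so use the bottleneck many times. Where \cite{HPR} uses space complexity to prevent evasion of the bottleneck, we use divisibility. Our target merges histories that the shift permutes in a cycle of prime length, and such a merge cannot be divided into smaller ones (Theorem~\ref{thm:main}).

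We then show that for closing automata, a class containing all permutive and all open automata, universality returns once the number of merging histories is bounded (Theorem~\ref{thm:levels}). This extends Durand-Lose's theorem, which corresponds to the bound $1$. Two-handed tile assembly behaves similarly, having a universal tile set at each temperature $\tau\ge2$ but none for all temperatures \cite{2HAM}. Finally, we compute the exact cost of simulating the difference rule of any finite group (Theorem~\ref{thm:groups}).

Several ideas are borrowed. The indecomposability of simple groups under cascades is the principle behind Krohn--Rhodes theory \cite{KR}. The subgroups in Section~\ref{sec:groups} are topological versions of the Mackey group of a cocycle \cite{Zim}, and our construction uses Bennett's method of uncomputing \cite{Ben}. Divisibility of \emph{temporal} periods was used by Gwozdz \cite{Gwo} to answer a question of Hochman, in a setting without rescaling. We use spatial periods along backward orbits, which give an obstruction that survives rescaling.

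Section~\ref{sec:prelim} gives definitions and Section~\ref{sec:results} states the results. Two short overviews follow, and then the full proofs. Three technical lemmas are deferred to Section~\ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cellular automata}

Let $A$ be a finite set of states. A \emph{cellular automaton} (CA) of radius $r$ is a map $F:A^\Z\to A^\Z$ of the form $F(x)_i=f(x_{i-r},\dots,x_{i+r})$. The \emph{shift} is $\sigma(x)_i=x_{i+1}$, and $A^\Z$ carries the product topology. We write $\Z_N$ for the integers modulo $N$. The \emph{multiplicity} of $F$ is
\[
\mu(F)=\sup_{y}|F^{-1}(y)|.
\]
A CA is \emph{right-closing} if distinct configurations that agree on a left half-line always have distinct images. \emph{Left-closing} is symmetric, and \emph{closing} means either one. A CA is \emph{open} if it maps open sets to open sets.

A \emph{sofic shift} is the set of label sequences of bi-infinite paths in a finite labeled graph. It is \emph{irreducible} if the graph can be chosen strongly connected. A \emph{sliding block code} is a continuous map that commutes with $\sigma$. We use the following standard facts.

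\begin{enumerate}
\item[(F1)] A CA is surjective if and only if its multiplicity is finite, and in that case $\mu(F)\le|A|^{2r}$ \cite{Hed}.
\item[(F2)] If $F$ is open, there are $n\ge1$ and a continuous $q:A^\Z\to\{1,\dots,n\}$ such that $x\mapsto(Fx,q(x))$ is a homeomorphism onto $A^\Z\times\{1,\dots,n\}$ \cite{Hed}.
\item[(F3)] The image of an irreducible sofic shift under a finite-to-one sliding block code is an irreducible sofic shift of the same entropy. A proper subshift of an irreducible sofic shift has strictly smaller entropy \cite{LM}.
\item[(F4)] Every permutation of $\Z_N^n$ can be carried out by a sequence of permutations of at most three registers each, using extra registers that begin and end at $0$ \cite{Ben,Tof}.
\end{enumerate}

\subsection{Simulation}

We follow \cite{DMOT}. A \emph{rescaling} of $F$ is obtained by choosing $m,t\ge1$ and $z\in\Z$, and viewing $\sigma^zF^t$ as a CA whose cells are blocks of $m$ original cells. We also allow $F$ to be replaced first by its mirror image.

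\begin{definition}\label{def:sim}
$F$ \emph{simulates} $G$ if there are rescalings $F'$ of $F$ and $G'$ of $G$, with state sets $A'$ and $B'$, a set $C\subseteq A'$ with $F'(C^\Z)\subseteq C^\Z$, and a surjection $\pi:C\to B'$ which, applied to every cell, satisfies $\pi F'=G'\pi$ on $C^\Z$. The simulation is \emph{injective} if $\pi$ is a bijection.
\end{definition}

This is the mixed quasi-order of \cite{DMOT}. The other two quasi-orders are the special cases in which $\pi$ is a bijection or $C=A'$. Our main theorem covers a still more permissive notion, which includes the factor simulation of \cite{BT}.

\begin{definition}
$F$ \emph{loosely simulates} $G$ if there are rescalings $F'$ and $G'$, a sofic shift $X$ with $F'(X)\subseteq X$, and a sliding block code $\pi$ from $X$ onto the configurations of $G'$ such that $\pi F'=G'\pi$ on $X$.
\end{definition}

\subsection{Intrinsic Universality}

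\begin{definition}
A class of CAs is \emph{intrinsically universal} if it has a member that simulates every member of the class.
\end{definition}

Taking powers can increase multiplicity, so we track the following property of a simulator.

\begin{definition}
A CA is \emph{$N$-bounded} if it is a composition of finitely many CAs on the same state set, each of multiplicity at most $N$.
\end{definition}

Grouping cells and taking mirror images preserve multiplicity, and shifts are bijective. Hence every rescaling of an $N$-bounded CA is $N$-bounded. The identity $F_1\times F_2=(F_1\times\mathrm{id})(\mathrm{id}\times F_2)$ shows that finite products of $N$-bounded CAs are $N$-bounded too.

\section{The Surjective Automata are not Intrinsically Universal}\label{sec:results}

For a finite group $\Gamma$, define the \emph{difference automaton} $D_\Gamma$ on $\Gamma^\Z$ by
\[
D_\Gamma(x)_i=x_i^{-1}x_{i+1}.
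\]
For a prime $p$, let $L_p=D_{\Z_p}$, so that $L_p(x)_i=x_{i+1}-x_i$. All these automata are surjective.

\begin{theorem}\label{thm:main}
The class of surjective one-dimensional CAs is not intrinsically universal. More precisely, if $F$ is surjective and $p>\mu(F)$ is prime, then $F$ does not loosely simulate $L_p$. Neither does any finite product of rescalings of $F$.
\end{theorem}

By (F1), any prime $p>|A|^{2r}$ will do. The statement about products covers the notion of simulation in \cite{HK}. The theorem also shows that the permutive, the open, the closing and the positively expansive CAs are not intrinsically universal, since each of these classes consists of surjective CAs and contains a rescaling of every $L_p$.

The next two theorems describe what a given multiplicity does allow.

\begin{theorem}\label{thm:levels}
For every $N\ge2$ there is a right-closing CA $U_N$ with $\mu(U_N)\le N$ that injectively simulates
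\begin{enumerate}
\item[(a)] every closing CA of multiplicity at most $N$, and
\item[(b)] every open CA that is injectively simulated by some $N$-bounded CA.
\end{enumerate}
In particular, the closing CAs of multiplicity at most $N$ are intrinsically universal.
\end{theorem}

Thus a family of open CAs is injectively simulated by a single surjective CA if and only if it is injectively simulated by some $U_N$. We do not know whether the closing hypothesis in (a) can be dropped by choosing a different surjective simulator.

For a nontrivial finite group $\Gamma$, let $\kappa(\Gamma)$ be the least $N$ for which there is a chain of subgroups $\{1\}=\Gamma_0\le\Gamma_1\le\dots\le\Gamma_k=\Gamma$ with $[\Gamma_j:\Gamma_{j-1}]\le N$ for all $j$. The subgroups need not be normal.

\begin{theorem}\label{thm:groups}
For every nontrivial finite group $\Gamma$, the least multiplicity of a CA that simulates $D_\Gamma$ is $\kappa(\Gamma)$. It is attained by $U_{\kappa(\Gamma)}$, with an injective simulation.
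\end{theorem}

For example, $\kappa(\Z_p)=p$, and the alternating group on $N\ge5$ letters has $\kappa=N$. So for every $N\ge5$, the automaton $U_N$ simulates $U_{N-1}$ but $U_{N-1}$ does not simulate $U_N$.

\section{Overview of the Automata $D_\Gamma$ and $U_N$}

A predecessor of $y$ under $D_\Gamma$ is a solution of $x_{i+1}=x_iy_i$. There is exactly one for each value of $x_0$. Thus $D_\Gamma$ forgets one group element per step, and this element could have been read from any single cell.

The automaton $U_N$ is a programmable reversible machine with one irreversible operation. This operation erases a bi-infinite sequence of digits in $\Z_N$, provided that each digit is a known function of the digit to its left. To simulate $G$ on a configuration $x$, the machine computes $Gx$, together with digits that say which predecessor of $Gx$ is $x$. It then uncomputes $x$ and erases the digits, one sequence at a time. For $D_\Gamma$, the digits locate $x_i$ among the nested cosets of a subgroup chain.

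\section{Overview of Impossibility of Simulation}

Run $L_p$ backward from the configuration consisting entirely of $1$'s. Each backward step is a discrete integration. Whichever constants of integration are chosen, the spatial periods of the resulting configurations are powers of $p$ that tend to infinity.

Now run the simulator backward from a periodic encoding of that configuration. Translation by a period permutes the at most $N$ predecessors of a periodic configuration. So each backward step multiplies the period by an integer that is at most $N$. If $p>N$, no new factor of $p$ ever appears, however many steps the simulator takes. The scale factor supplies only finitely many such factors, and eventually they run out.

For a general group we follow a subgroup of $\Gamma$ in place of a period. The subgroup is trivial before a simulated step and is all of $\Gamma$ after it. Each step of the simulator enlarges it by a factor of at most $N$.

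\section{Details of the Automaton $U_N$}\label{sec:construction}

Fix $N\ge2$. A \emph{digit} is an element of $\Z_N$.

\subsection{Erasable automata}

\begin{definition}
A CA $G$ on $B^\Z$ is \emph{$N$-erasable} if there are continuous maps $q_1,\dots,q_k:B^\Z\to\Z_N$ such that
\begin{enumerate}
\item[(E1)] $Gx$ and $q_1(x),\dots,q_k(x)$ determine $x_0$, and
\item[(E2)] for each $l$, $Gx$ and $q_l(x),\dots,q_k(x)$ determine $q_l(\sigma x)$.
\end{enumerate}
\end{definition}

In both conditions, a fixed finite window of $Gx$ suffices. Otherwise there would be pairs of counterexamples for larger and larger windows, and a limit of these pairs would violate the condition.

\begin{lemma}\label{lem:closing}
A right-closing CA $G$ with $\mu(G)\le N$ is $N$-erasable.
\end{lemma}

\begin{proof}
Let $G$ have radius $r$, and put $s(x)=x_{[-2r,0]}$. Suppose $Gx=Gx'$ and $s(x)=s(x')$. The configuration that equals $x$ on $(-\infty,0]$ and $x'$ on $[-2r,\infty)$ also has image $Gx$. Since $G$ is right-closing, it equals $x$. Hence $Gx$ and $s(x)$ determine $s(\sigma x)$.

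For a word $w$ of length $2R+1$, list in a fixed order the values $s(x)$ for which $(Gx)_{[-R,R]}=w$. For some $R$, every list has at most $N$ entries. Otherwise compactness would give $N+1$ configurations with distinct values of $s$ and the same image. Let $k=1$, and let $q_1(x)$ be the position of $s(x)$ in its list. Then $Gx$ and $q_1(x)$ determine $s(x)$, and therefore also $x_0$, $s(\sigma x)$ and $q_1(\sigma x)$.
\end{proof}

\begin{lemma}\label{lem:cosets}
If $\kappa(\Gamma)\le N$, then $D_\Gamma$ is $N$-erasable.
\end{lemma}

\begin{proof}
Take a chain $\{1\}=\Gamma_0\le\dots\le\Gamma_k=\Gamma$ with indices at most $N$. Inside each right coset of $\Gamma_l$, label the right cosets of $\Gamma_{l-1}$ with distinct digits. Let $q_l(x)$ be the label of $\Gamma_{l-1}x_0$. Then $q_l(x),\dots,q_k(x)$ determine $\Gamma_{l-1}x_0$. The case $l=1$ gives (E1), and the identity $\Gamma_{l-1}x_1=\Gamma_{l-1}x_0\,(D_\Gamma x)_0$ gives (E2).
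\end{proof}

\begin{lemma}\label{lem:open}
Let $F$ be $N$-bounded, with $F(C^\Z)\subseteq C^\Z$. If the restriction $G$ of $F$ to $C^\Z$ is an open CA, then $G$ is $N$-erasable.
\end{lemma}

\begin{proof}
Write $F=\varphi_k\cdots\varphi_1$ with $\mu(\varphi_l)\le N$. Take $n$ and $q$ from (F2), applied to $G$, and use $q$ to identify each fiber $G^{-1}(y)$ with $\{1,\dots,n\}$. Then $q(\sigma x)=\psi(Gx)(q(x))$ for a continuous map $\psi$ from $C^\Z$ to the permutations of $\{1,\dots,n\}$.

Let $P_l(y)$ be the partition of $\{1,\dots,n\}$ that groups the predecessors of $y$ by their images under $\varphi_l\cdots\varphi_1$. The chain $P=(P_0,\dots,P_k)$ has three properties.
\begin{enumerate}
\item[(i)] $P_0(y)$ consists of singletons, and $P_k(y)$ has one class.
\item[(ii)] Each class of $P_l(y)$ is a union of at most $N$ classes of $P_{l-1}(y)$.
\item[(iii)] $P(\sigma y)=\psi(y)(P(y))$.
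\end{enumerate}
The map $P$ need not be continuous, so we replace it by one that is.

For given $l,a,b$, the set of $y$ for which $a$ and $b$ share a class of $P_l(y)$ is closed. The boundaries of these finitely many closed sets are nowhere dense. Hence $P$ is constant on some cylinder $W=\{y:y_{[-R,R]}=w\}$. Shrinking $W$, we may assume that $\psi(y)$ depends only on $y_{[-R,R]}$. Let $Y$ be the set of $y$ such that $\sigma^iy\in W$ for infinitely many positive and infinitely many negative $i$. It is dense and shift-invariant.

Suppose $y,y'\in Y$ agree on $[-R,R]$. Let $y''$ equal $y$ on $(-\infty,R]$ and $y'$ on $[-R,\infty)$. Choose $i<0$ with $\sigma^iy\in W$. Then $\sigma^iy''\in W$, and $\psi(\sigma^jy)=\psi(\sigma^jy'')$ for $i\le j<0$. So (iii) gives $P(y)=P(y'')$. Using some $i>0$ and the inverse permutations, we likewise get $P(y')=P(y'')$. Thus on $Y$ the chain $P(y)$ depends only on $y_{[-R,R]}$. This restriction extends to a continuous map $\widetilde P$ on $C^\Z$, which satisfies (i)--(iii) by density.

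Inside each class of $\widetilde P_l(Gx)$, number the classes of $\widetilde P_{l-1}(Gx)$ in order of their least elements. Let $q_l(x)$ be the number of the class containing $q(x)$. Then $Gx$ and $q_l(x),\dots,q_k(x)$ determine the class of $q(x)$ in $\widetilde P_{l-1}(Gx)$. For $l=1$ they determine $x$, which gives (E1). By (iii) they also determine the class of $q(\sigma x)$ in $\widetilde P_{l-1}(\sigma Gx)$, which gives (E2).
\end{proof}

\subsection{Routines}

Consider a row of processors indexed by $\Z$, each with the same finite set of digit registers. A \emph{routine} is a finite sequence of operations of the following kinds, performed by all processors together.
\begin{enumerate}
\item[(O1)] Apply a fixed permutation to the tuple of digits held by the processor.
\item[(O2)] Shift the contents of one specified register along the row, one place left or right.
\item[(O3)] Set a specified register $a$ to $0$. This is permitted only if $a_j=f_j(a_{j-1})$ for every $j$, where $f_j:\Z_N\to\Z_N$ is the map tabulated in $N$ other specified registers of processor $j$.
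\end{enumerate}
Encode the states of $G$ injectively as tuples of digits, with all remaining registers set to $0$. A routine \emph{computes} $G$ if, for every $x$, it transforms the encoding of $x$ into the encoding of $Gx$ using only permitted operations.

\begin{lemma}\label{lem:routine}
Every $N$-erasable CA is computed by a routine.
\end{lemma}

\begin{proof}
A routine can add to a register any function of the other registers of the processors within a fixed distance. To do so, it copies the arguments into blank registers by addition, moves the copies into place by (O2), adds the function value by (O1), and then undoes the moves and the copies.

Processor $j$ starts with $x_j$. It first writes $y_j=(Gx)_j$ and the digits $q_l(\sigma^jx)$ into blank registers. By (E1), $x_j$ is a function of these digits and of $y$ near $j$, so it can be subtracted away.

Next we treat $l=1,\dots,k$ in that order. By (E2),
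\[
q_l(\sigma^jx)=f_j\bigl(q_l(\sigma^{j-1}x)\bigr)
\]
for a table $f_j$ that depends only on $y$ near $j$ and on $q_{l+1}(\sigma^{j-1}x),\dots,q_k(\sigma^{j-1}x)$. Entries not fixed by (E2) are set to $0$. All these data are still present. Write the table into blank registers, erase $q_l$ by (O3), and subtract the table again.

Only $y$ now remains, and a final swap puts it into the registers that held $x$.
\end{proof}

\subsection{The rule of $U_N$}

Each cell of $U_N$ holds the following.
\begin{enumerate}
\item Two bits that never change. One marks the cell as a \emph{processor}, and the other places a \emph{cut} at its left edge.
\item A total of $N+11$ digits. These are an upper and a lower \texttt{belt} register, a right and a left \texttt{bus} register, a \texttt{port}, stationary registers $a,b^+,b^-,f(0),\dots,f(N-1)$, and three stationary scratch registers.
\item Four \texttt{program} registers. Each holds an \emph{instruction}, which consists of a permutation of $\Z_N^{N+11}$ and a \emph{fire bit}. The first register holds the cell's current instruction.
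\end{enumerate}
One step of $U_N$ consists of three stages.
\begin{description}
\item[Execute.] Each processor applies the permutation of its current instruction to its digits.
\item[Subtract.] Simultaneously for all $i$, the port value $v_i$ is replaced by $v_i-h_i(v_{i-1})$. If cell $i$ is not a processor, $h_i$ is the identity. If it is a processor, $h_i$ is its table $f$ when the current fire bit is set, and the zero map otherwise.
\item[Move.] Each bus moves one cell in its own direction. The program registers, read as one row with four entries per cell, shift left by one entry. Upper belt digits move one cell right and lower belt digits one cell left. A belt digit that would cross a cut moves instead to the other belt register of its own cell.
\end{description}

\begin{lemma}\label{lem:UN}
$U_N$ is right-closing and $\mu(U_N)\le N$.
\end{lemma}

\begin{proof}
Execute and Move are reversible CAs, so it suffices to consider Subtract. This stage changes only the ports, so its output determines every $h_i$. If the output ports are $v'_i$, the input ports satisfy $v_i=v'_i+h_i(v_{i-1})$. Two solutions that agree at one cell agree everywhere to its right, so the stage is right-closing. It also follows that two distinct solutions differ at every cell sufficiently far to the left. Thus $N+1$ distinct solutions would have $N+1$ distinct digits at one cell, which is impossible.
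\end{proof}

\subsection{The automaton $U_N$ executes every routine}

\begin{lemma}\label{lem:execute}
If a routine computes $G$, then $U_N$ injectively simulates $G$.
\end{lemma}

\begin{proof}
We first put the routine into a uniform form. Give each processor new registers $a,b^+,b^-$ and $f$, initially $0$. A \emph{round} applies a permutation to the processor's digits, shifts $b^+$ right and $b^-$ left, and erases $a$ using the table $f$. When the new registers are $0$, the shifts and the erasure are permitted and have no effect.

An operation (O1) therefore takes one round. An operation (O2) or (O3) takes two: the first swaps the operands into the new registers, and the second swaps them back. Suppose this gives $K$ rounds, with permutations $\Pi_0,\dots,\Pi_{K-1}$. Add a counter $c$, initially $0$, and use the single permutation
\[
\Pi(c,w)=(c+1\bmod K,\ \Pi_c(w))
\]
in every round, extended by the identity on unused counter values. By (F4), $\Pi$ is a sequence of gates on at most three registers.

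We now lay this out in $U_N$. Choose $n$ so that $2n$ registers can hold everything except $a,b^\pm,f$, including the extra registers of (F4). Let $m$ be a large multiple of $2n$. Put processor $j$ at cell $jm$, and put cuts at the left edges of cells $jm$ and $jm+n$. The belt between these cuts is a loop of $2n$ digits, which serves as the memory of processor $j$. All unused digits are $0$. Give the program track a period of $4m$ entries, which is $m$ cells. Then all processors execute the same cyclic sequence of $4m$ instructions in step. We choose this sequence to perform one round.

\emph{The permutation.} To perform a gate, swap its operands into the scratch registers as they pass the processor, apply the gate, and swap them back when their slots pass again. The time needed for $\Pi$ does not depend on $m$, so we may take $m$ large enough that it is at most $m$.

\emph{The shifts.} Swap $b^+$ and $b^-$ with the right and left bus registers, and repeat this swap exactly $m$ steps later. This takes $m+1$ steps and leaves the buses at $0$. Up to this point the fire bit is off, so all ports remain $0$.

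\emph{The erasure.} Let $V\in\Z_N^{m-1}$ be the vector of ports in cells $jm+1,\dots,jm+m-1$. For $s=1,\dots,m-1$, keep the fire bit off and set the processor's port to $c_sa_j$, where the $c_s$ are digits to be chosen. This is done by adding $(c_s-c_{s-1})a_j$ to the port, with $c_0=0$. Subtract leaves the processor's port unchanged and acts on $V$ by
\[
V\mapsto(I-S)V-c_sa_je_1.
\]
Here $e_1,\dots,e_{m-1}$ is the standard basis, $Se_i=e_{i+1}$ for $i<m-1$, and $Se_{m-1}=0$. After these steps,
\[
V=-a_j\sum_{s=1}^{m-1}c_s(I-S)^{m-1-s}e_1.
\]
The vectors $(I-S)^ie_1$ for $0\le i\le m-2$ form a triangular matrix with diagonal entries $\pm1$, so they are a basis over $\Z_N$. We can therefore choose the $c_s$, independently of $a_j$, so that $V=(a_j,\dots,a_j)$.

In the next step, subtract $c_{m-1}a_j$ from the processor's port, swap the port with $a$, and set the fire bit. After Execute, register $a$ is $0$ and all $m$ ports of block $j$ hold $a_j$. Subtract then turns the processor's port into $a_j-f_j(a_{j-1})=0$, and every other port into $a_j-a_j=0$.

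The round has used at most $3m+1$ steps. Fill the rest with identity instructions whose fire bit is off. After $4m$ steps, the program and the belt slots are back in their original positions. Thus we have an injective encoding of the states of $G$ by blocks of length $m$, and $U_N^{4mK}$ maps the encoding of every $x$ to the encoding of $Gx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Lemma~\ref{lem:UN} gives the stated properties of $U_N$. By Lemmas~\ref{lem:routine} and~\ref{lem:execute}, $U_N$ injectively simulates every CA that has an $N$-erasable rescaling. Part (a) follows from Lemma~\ref{lem:closing}, after taking the mirror image if the CA is left-closing. Part (b) follows from Lemma~\ref{lem:open}, since rescaling preserves both openness and $N$-boundedness.
\end{proof}

\section{Details of Impossibility of Simulation}

Suppose that an $N$-bounded CA simulates $D_\Gamma$, possibly loosely. By mirroring both sides if necessary, we may assume that the rescaling of $D_\Gamma$ uses no mirror image. Write $H$ for the rescaled simulator, which is again $N$-bounded. Ungrouping the cells of the target gives a sofic shift $X$ with $H(X)\subseteq X$ and a continuous surjection $\pi:X\to\Gamma^\Z$ such that
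\begin{equation}\label{eq:sim}
\pi\sigma=\sigma^m\pi,\qquad \pi H=\sigma^zD_\Gamma^t\,\pi
\end{equation}
for some $m,t\ge1$ and $z\in\Z$.

\subsection{A contradiction for large primes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\mu(F)$, which is finite by (F1), and let $p>N$ be prime. The automaton $F$ and all finite products of its rescalings are $N$-bounded. Suppose one of them loosely simulates $L_p$, so that \eqref{eq:sim} holds with $\Gamma=\Z_p$. By Lemma~\ref{lem:onto}, after shrinking $X$ and replacing $H$ by a power, we may assume $H(X)=X$.

Let $\mathbf 1$ be the configuration with $1$ in every cell. The set $\pi^{-1}(\mathbf 1)$ is nonempty, and it is obtained from $X$ by forbidding finitely many words. It is therefore a nonempty sofic shift, and so it contains a periodic point $y$, say with $\sigma^ny=y$. Let $p^a$ be the largest power of $p$ dividing $mn$.

Choose $k$ with $kt\ge p^a$, choose $x\in X$ with $H^kx=y$, and put $w=\pi(x)$. Since $\mathbf 1$ is fixed by the shift, \eqref{eq:sim} gives
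\begin{equation}\label{eq:one}
L_p^{kt}w=\mathbf 1.
\end{equation}
We now bound the least period of $w$ in two ways.

First, $H^k$ is $N$-bounded. By Lemma~\ref{lem:period}, $\sigma^{nu}x=x$ for some $u$ not divisible by $p$. Hence the least period of $w$ divides $mnu$.

Second, $L_p=\sigma-I$ is linear over $\Z_p$, so for every $e\ge0$,
\begin{equation}\label{eq:frob}
L_p^{p^e}=\sigma^{p^e}-I.
\end{equation}
By \eqref{eq:one} we have $L_p^{kt+1}w=0$. Taking $p^e>kt$ in \eqref{eq:frob} shows that the least period of $w$ is a power of $p$.

The least period of $w$ therefore divides $p^a$, and \eqref{eq:frob} gives $L_p^{p^a}w=0$. Since $kt\ge p^a$, this contradicts \eqref{eq:one}.
\end{proof}

\subsection{The lower bound for an arbitrary group}\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Lemmas~\ref{lem:cosets}, \ref{lem:routine} and~\ref{lem:execute}, $U_{\kappa(\Gamma)}$ injectively simulates $D_\Gamma$. Its multiplicity is at most $\kappa(\Gamma)$. It remains to show that if an $N$-bounded CA simulates $D_\Gamma$, then $\kappa(\Gamma)\le N$.

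In this case \eqref{eq:sim} holds with $X=C^\Z$, and $\pi$ comes from a surjection $C\to\Gamma^m$. The restriction of $H$ to $X$ is a CA of finite multiplicity, so $H(X)=X$ by (F1). Write $H=\varphi_k\cdots\varphi_1$ with $\mu(\varphi_j)\le N$. Put $Z_0=X$ and $Z_j=\varphi_j(Z_{j-1})$, so that $Z_k=X$. Define continuous maps $\psi_j:Z_j\to\Gamma$ by
\[
\psi_k(x)=\pi(x)_0\,\pi(x)_1\cdots\pi(x)_{m-1},\qquad \psi_{j-1}=\psi_j\circ\varphi_j,
\]
and define $T_j$ on $Z_j\times\Gamma$ by $T_j(x,\gamma)=(\sigma x,\gamma\psi_j(x))$.

The value $\psi_k(x)$ depends only on $x_0$ and can be any element of $\Gamma$. Hence there is $y\in X$ such that $(y,1)$ has a dense forward orbit under $T_k$. To build the right half of $y$, go through all pairs consisting of a word of odd length and an element $\gamma\in\Gamma$. For each pair, append the word, preceded by one letter chosen so that the running product is $\gamma$ on arrival at the center of the word.

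Put $x^k=y$, and successively choose $x^{j-1}\in Z_{j-1}$ with $\varphi_j(x^{j-1})=x^j$. Let $\Omega_j$ be the closure of the forward $T_j$-orbit of $(x^j,1)$, and let
\[
\Gamma_j=\{\gamma\in\Gamma:(x^j,\gamma)\in\Omega_j\}.
\]
Left multiplication in the second coordinate commutes with $T_j$. So if $\gamma\in\Gamma_j$, then left multiplication by $\gamma$ maps $\Omega_j$ into itself. Thus $\Gamma_j$ contains $1$ and is closed under products, and it is a subgroup because $\Gamma$ is finite. By compactness,
\begin{equation}\label{eq:omega}
(\varphi_j\times\mathrm{id})(\Omega_{j-1})=\Omega_j,
\end{equation}
and in particular $\Gamma_{j-1}\le\Gamma_j$.

By the choice of $y$, we have $\Gamma_k=\Gamma$. To find $\Gamma_0$, put $g(x)=(\sigma^zD_\Gamma^{t-1}\pi x)_0$. By \eqref{eq:sim}, the product defining $\psi_0(x)=\psi_k(Hx)$ telescopes to $g(x)^{-1}g(\sigma x)$. So $\Omega_0$ lies in the closed set $\{(x,g(x^0)^{-1}g(x)):x\in X\}$, and $\Gamma_0=\{1\}$.

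Finally we bound the indices. Let $v\in Z_{j-1}$ satisfy $\varphi_j(v)=x^j$. Then $v=\varphi_{j-1}\cdots\varphi_1(u)$ for some $u\in X$, and $Hu=y$. By Lemma~\ref{lem:dense}, $u$ has a dense forward shift orbit in $X$, and hence $v$ has one in $Z_{j-1}$. Choose $n_i\ge0$ with $\sigma^{n_i}v\to x^{j-1}$. After passing to a subsequence, the second coordinate of $T_{j-1}^{n_i}(v,1)$ is a constant $h$. If $(v,\gamma)\in\Omega_{j-1}$, then the limit $(x^{j-1},\gamma h)$ also lies in $\Omega_{j-1}$, so $\gamma h\in\Gamma_{j-1}$.

Thus $\Omega_{j-1}$ has at most $|\Gamma_{j-1}|$ points above $v$. There are at most $N$ choices of $v$, so \eqref{eq:omega} gives $|\Gamma_j|\le N|\Gamma_{j-1}|$. The chain $\Gamma_0\le\dots\le\Gamma_k$ shows that $\kappa(\Gamma)\le N$.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

The three lemmas below use standard arguments of symbolic dynamics. The first expresses the bottleneck in terms of periods. The second ensures that a simulation can be run backward, and the third lifts dense orbits.

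\subsection{Periods of predecessors}

\begin{lemma}\label{lem:period}
Let $H$ be $N$-bounded, and suppose that $Hx=y$ and $\sigma^ny=y$. Then $\sigma^{nu}x=x$ for some $u\ge1$ with no prime factor greater than $N$.
\end{lemma}

\begin{proof}
Suppose first that $\mu(H)\le N$. Then $\sigma^n$ permutes $H^{-1}(y)$, and we take $u\le N$ to be the length of the cycle containing $x$. For a composition, apply this to each factor, starting from $y$, and multiply the resulting integers.
\end{proof}

\subsection{Running a simulation backward}

\begin{lemma}\label{lem:onto}
Let $H$ be a CA of finite multiplicity and $G$ a surjective CA on $B^\Z$. Let $X$ be a sofic shift with $H(X)\subseteq X$, and let $\pi:X\to B^\Z$ be a surjective sliding block code with $\pi H=G\pi$. Then there are a sofic shift $X'\subseteq X$ and an integer $s\ge1$ such that $H^s(X')=X'$ and $\pi(X')=B^\Z$.
\end{lemma}

\begin{proof}
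Present $X$ by a finite labeled graph. Let $X_1,\dots,X_c$ be the irreducible sofic shifts presented by those strongly connected components that contain an edge. Every infinite forward path eventually stays in one component. So for each $x\in X$, the set $\omega(x)$ of limit points of the sequence $(\sigma^ix)_{i\ge0}$ lies in a single $X_j$.

This has two consequences. First, every irreducible sofic subshift of $X$ equals $\omega(x)$ for one of its points, and so lies in some $X_j$. Second, call $X_j$ \emph{full} if $\pi(X_j)=B^\Z$. Choosing $x$ with $\omega(\pi x)=B^\Z$, and using $\pi(\omega(x))=\omega(\pi x)$, we see that some $X_j$ is full.

Let $\mathcal M$ consist of the full $X_j$ of greatest entropy, and take $Y\in\mathcal M$. By (F3), $H(Y)$ is an irreducible sofic shift with the same entropy as $Y$. It lies in some $X_j$, and this $X_j$ is full because $\pi H(Y)=G(B^\Z)=B^\Z$. By maximality, $X_j$ has the same entropy as $H(Y)$. Hence $H(Y)=X_j\in\mathcal M$, again by (F3).

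Thus $Y\mapsto H(Y)$ maps the finite set $\mathcal M$ into itself. Take $X'$ to be a periodic point of this map.
\end{proof}

\subsection{Lifting dense orbits}

\begin{lemma}\label{lem:dense}
Let $H$ be a CA on $C^\Z$. If $Hu$ has a dense forward orbit under the shift, then so does $u$.
\end{lemma}

\begin{proof}
The forward orbit of $u$ is dense exactly when every word occurs in $u_0u_1\cdots$. Suppose some word of length $\ell$ does not occur there, and let $H$ have radius $r$. Then the number of words of length $n$ occurring in $(Hu)_0(Hu)_1\cdots$ is at most
\[
r+\bigl(|C|^\ell-1\bigr)^{\lceil(n+2r)/\ell\rceil}.
\]
For large $n$ this is less than $|C|^n$, so the forward orbit of $Hu$ is not dense.
\end{proof}

\end{document}
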